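\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage{xspace}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\Alg}{\textsf{BALANCED}\xspace}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{A short proof for lazy on-line bipartite matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In lazy on-line bipartite matching an arriving task may reserve up to $\alpha$
servers, which later tasks are allowed to take over. Kozik and Matecki proved
that a balancing algorithm is optimal among deterministic algorithms for every
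$\alpha$. They also found its competitive ratio, which tends to
$1-\pi/\cosh(\frac{\sqrt3}{2}\pi)\approx0.588$. We give a short proof of both
results. A potential function bounds the algorithm from below and a greedy
adversary bounds every algorithm from above. The two bounds obey the same
first-order integer recurrence, which therefore gives the exact value of the
game. No linear programming is needed.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a set of servers is given and that tasks arrive one at a time,
each with a list of the servers able to run it. If every task must be
committed to one server on arrival, a deterministic algorithm can guarantee
only half of a maximum matching. Karp, Vazirani and Vazirani~\cite{KVV90}
showed that randomization raises this fraction to $1-1/e$.

Kozik and Matecki~\cite{KM14,KM18} passed the bound of $1/2$ without
randomization, by postponing the commitment. In their \emph{lazy} model,
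called \emph{deferred} in the journal version~\cite{KM18}, a task starts on
several servers and may later lose some of them to newer tasks. They proved
that a natural balancing rule is exactly optimal for every size of the game,
and they computed its competitive ratio. The purpose of this note is to prove
these two theorems in a simpler way.

\subsection{Related work}
The proof in~\cite{KM14}, to which our comparisons and statement numbers
refer, describes the outcomes of the game by a system of quadratic
inequalities in integer variables. The inequalities are derived for the
algorithm by building disjoint sets of servers backwards in time, and their
solutions are normalized by an exchange argument. After a change of variables,
a linear program and its dual are solved and the solution is rounded.

We keep the algorithm of~\cite{KM14} and the shape of the adversary in its
Proposition~2.2: nested neighborhoods, an opening batch, and one distinguished
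task for each later batch. Our Claim~\ref{cl:round} contains one-round
versions of their Claims~3.2 and~3.3, and our inequality~\eqref{eq:rq} is a
form of their constraints. All of this is proved here from scratch. There are
two new steps. A potential function replaces the backward construction of
their Claim~3.4. A greedy choice of batch sizes, analyzed by one invariant,
removes the exchange argument and the whole optimization problem.

Counting servers according to load thresholds goes back to the analysis of
$b$-matching by Kalyanasundaram and Pruhs~\cite{KP00}; see
also~\cite{MSVV07}. The truncated sums that serve as our potentials are
standard in the theory of majorization~\cite{MOA11}. For irrevocable
fractional allocation, exact optimality of balancing was shown by
Feige~\cite{Fei18} and, through majorization and in much greater generality,
by Banerjee, Deo-Campo Vuong and Kleinberg~\cite{BDK26a,BDK26b}. We use none
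of these results.

\subsection{Problem definition}
Fix a positive integer $\alpha$ and a finite set $D$ of \emph{servers}. The
\emph{$\alpha$-lazy matching game} has two players, Builder and Scheduler, and
lasts finitely many rounds. A round consists of two moves.
\begin{enumerate}
\item Builder introduces a new \emph{task} $u$ with a neighborhood
$N(u)\subseteq D$.
\item Scheduler chooses $m(u)\subseteq N(u)$ with $\abs{m(u)}\leq\alpha$, and
the servers of $m(u)$ are deleted from the sets $m(e)$ of all earlier tasks
$e$.
\end{enumerate}
Thus the sets $m(u)$ are always disjoint, and each can only shrink after its
own round. We say that $u$ \emph{holds} the servers in $m(u)$. A server held
by no task is \emph{free}.

A task is \emph{matched} if it holds a server when the game ends. The
\emph{size} $n$ of the game is the size of a maximum matching in the final
graph. Let $\val_\alpha(n)$ be the largest number of matched tasks that a
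deterministic Scheduler can guarantee in all games of size $n$. The
\emph{competitive ratio} is $\liminf_{n\to\infty}\val_\alpha(n)/n$. In the
\emph{$\infty$-lazy} game, $\alpha$ tends to infinity with $n$ at an arbitrary
rate. This includes the unrestricted case $\alpha\geq\abs D$.

\subsection{Main results}
For positive integers $\alpha$ and $n$, define $b_\alpha,\ldots,b_1$ by
\begin{equation}\label{eq:rec}
b_\alpha=\floor{\frac{\alpha^2}{1+\alpha}\,n},\qquad
b_t=\floor{\frac{t^2}{1+t+t^2}\,b_{t+1}}\quad(t=\alpha-1,\ldots,1).
\end{equation}
The algorithm $\alpha$-\Alg is recalled in Section~\ref{sec:alg}. The first
theorem is Theorem~1.1 of~\cite{KM14}, with the value of the game made
explicit.

\begin{theorem}\label{thm:opt}
For all $\alpha$ and $n$, and on every set of at least $n$ servers,
$\alpha$-\Alg is an optimal strategy for Scheduler, and
$\val_\alpha(n)=n-b_1$.
\end{theorem}

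Section~\ref{sec:builder} shows that no algorithm guarantees more than
$n-b_1$, and Section~\ref{sec:alg} shows that $\alpha$-\Alg guarantees that
much. Both arguments use the identity
\begin{equation}\label{eq:id}
t^2\bigl(tr+(t+1)q\bigr)-(1+t+t^2)\bigl((t-1)r+tq\bigr)=r-tq,
\end{equation}
which follows from $(1+t+t^2)(t-1)=t^3-1$. For Builder the right side will be
less than $1+t+t^2$, and for the algorithm it will be nonnegative.

In Section~\ref{sec:ratio} we drop the floors in~\eqref{eq:rec} and obtain
Theorem~1.2 of~\cite{KM14}.

\begin{theorem}\label{thm:ratio}
The $\alpha$-lazy game and the algorithm $\alpha$-\Alg have competitive ratio
$1-p_\alpha$, where
\[
p_\alpha=\frac{\alpha}{1+\alpha}\prod_{i=1}^{\alpha-1}\frac{i+i^2}{1+i+i^2}.
\]
As $\alpha\to\infty$, this ratio tends to $1-\pi/\cosh(\frac{\sqrt3}{2}\pi)$,
which is also the competitive ratio in the $\infty$-lazy game.
\end{theorem}

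\section{A worst case for every lazy algorithm}\label{sec:builder}

\begin{prop}\label{prop:builder}
Using only $n$ servers, Builder can play a game of size $n$ in which Scheduler
matches at most $n-b_1$ tasks.
\end{prop}

\begin{proof}
Builder declares $n$ servers \emph{open} and ignores any others. He presents
tasks in batches, making each task adjacent to all currently open servers.
After a batch he \emph{closes} as many open servers as the batch had tasks. He
also \emph{marks} some tasks, maintaining the following property.
\begin{itemize}
\item[($\star$)] No unmarked task holds a closed server.
\end{itemize}
Scheduler cannot destroy ($\star$), because new tasks see only open servers
and old sets only shrink. Between batches, let $r$ be the number of open
servers and $q$ the number of unmarked tasks. Then $n-r$ tasks have been
presented, and $n-r-q$ of them are marked. The phases are numbered downwards.

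\smallskip
\emph{Phase $\alpha$.} Builder presents $q=\floor{n/(1+\alpha)}$ tasks. They
hold at most $\alpha q\leq n-q$ servers, so he can close $q$ free servers.

\smallskip
\emph{Phase $t$, for $t=\alpha-1,\ldots,1$.} As long as $r>t(q+t+1)$, Builder
does the following. He presents $t+1$ tasks, so that $q+t+1$ tasks are
unmarked. He charges each open server to an unmarked task: to its holder if it
has an unmarked holder, and arbitrarily otherwise. Some task is charged at
least $t+1$ servers. Builder marks this task and closes $t+1$ of the servers
charged to it. This preserves ($\star$) and changes $(r,q)$ into
$(r-t-1,\,q+t)$.

\smallskip
Let $(r,q)$ be the state after phase $1$. Builder ends the game with $r$ more
tasks, adjacent to the $r$ open servers. Each earlier batch can be matched to
the servers closed right after it, and the last batch to the open servers, so
the game has size $n$. By ($\star$), at most $r$ unmarked tasks are matched.
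Hence Scheduler matches at most $(n-r-q)+r=n-q$ tasks.

It remains to show that $q\geq b_1$. Put $B_t=(t-1)r+tq$, so that $B_1=q$. We
prove that $B_t\geq b_t$ at the end of phase $t$. After phase $\alpha$ we have
$B_\alpha=(\alpha-1)n+\floor{n/(1+\alpha)}=b_\alpha$. For $t<\alpha$, the
steps of phase $t$ do not change $B_{t+1}=tr+(t+1)q$, so by induction
$B_{t+1}\geq b_{t+1}$ still holds when this phase ends. At that moment
$r-tq\leq t+t^2$, and~\eqref{eq:id} gives
\[
\frac{t^2}{1+t+t^2}\,b_{t+1}\leq\frac{t^2}{1+t+t^2}\,B_{t+1}
=B_t+\frac{r-tq}{1+t+t^2}<B_t+1.
\]
Since $B_t$ is an integer, $b_t\leq B_t$.
\end{proof}

\section{The optimal matching algorithm}\label{sec:alg}

When a task $u$ arrives, the algorithm $\alpha$-\Alg of~\cite{KM14} builds
$m(u)$ in two steps. Ties are broken arbitrarily.
\begin{enumerate}
\item Put $\alpha$ free neighbors of $u$ into $m(u)$, or all of them if there
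are fewer.
\item While some earlier task $e$ has $m(e)\cap N(u)\neq\emptyset$ and
$\abs{m(e)}\geq\abs{m(u)}+2$, choose such an $e$ with $\abs{m(e)}$ largest and
move one server of $m(e)\cap N(u)$ to $m(u)$.
\end{enumerate}
Neither step creates a set with more than $\alpha$ elements.

\begin{prop}\label{prop:alg}
In every game of size $n$, $\alpha$-\Alg matches at least $n-b_1$ tasks.
\end{prop}

Define the \emph{level} of a server to be $\abs{m(e)}$ if it is held by $e$,
and $\alpha+1$ if it is free. For $1\leq t\leq\alpha$ we use the potential
\[
\Phi_t=\sum_e\min\bigl(\abs{m(e)},t\bigr),
\]
where $e$ runs over the tasks presented so far. The final value of $\Phi_1$ is
the number of matched tasks. We need two claims.

\begin{claim}\label{cl:round}
Suppose that $\abs{m(u)}=s$ at the end of the round in which $u$ arrives. At
that moment:
\begin{enumerate}
\item[(a)] every task that lost a server in this round holds at least $s$
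servers;
\item[(b)] no server has a higher level than before the round;
\item[(c)] every neighbor of $u$ has level at most $s+1$.
\end{enumerate}
\end{claim}

\begin{proof}
Each move in step (2) takes a server from a largest earlier set meeting
$N(u)$, and the earlier sets only shrink. So the sizes of the chosen sets,
measured just before the moves, do not increase. If the last of these sizes is
$\sigma$, then every chosen set keeps at least $\sigma-1$ servers. The
condition for the last move gives $\sigma\geq s+1$, and (a) follows.

By (a), a server that moves from an earlier task to $u$ does not gain level. A
server that was free had the highest possible level, and every other server
stays in a set that did not grow. This proves (b).

For (c), the servers of $m(u)$ have level $s$. A neighbor held by an earlier
task has level at most $s+1$, because step (2) has stopped. If a neighbor is
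still free, then step (1) took $\alpha$ servers, so its level is
$\alpha+1=s+1$.
\end{proof}

\begin{claim}\label{cl:pot}
The potential $\Phi_t$ does not decrease in any round. It grows by $t$ in the
round of every task that has a neighbor of final level greater than $t$.
\end{claim}

\begin{proof}
Let $u$ and $s$ be as in Claim~\ref{cl:round}. If $s<t$, then the new term of
$\Phi_t$ is $s$, and the old terms lose at most $s$ in total. If $s\geq t$,
then the new term is $t$, and by (a) the old terms do not change. By (b) and
(c), the second case occurs whenever $u$ has a neighbor of final level greater
than $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
All quantities are taken at the end of the game. We prove by downward
induction that the integers $\Delta_t=tn-\Phi_t$ satisfy $\Delta_t\leq b_t$.
The case $t=1$ is the proposition.

Fix $1\leq t\leq\alpha$. Let $r$ be the number of servers of level at most
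$t$, let $c$ be the number of tasks holding more than $t$ servers, and put
$q=n-r-c$. Then $\Phi_t=r+tc$. A maximum matching of the graph joins at least
$n-r$ tasks to servers of level greater than $t$. Claim~\ref{cl:pot} therefore
gives $r+tc\geq t(n-r)$, that is,
\begin{equation}\label{eq:rq}
r\geq tq.
\end{equation}

If $t=\alpha$, then $c=0$, and~\eqref{eq:rq} says that
$r\geq\alpha n/(1+\alpha)$. Hence
$\Delta_\alpha=\alpha n-r\leq\alpha^2n/(1+\alpha)$, and so
$\Delta_\alpha\leq b_\alpha$.

If $t<\alpha$, then $\Phi_{t+1}=r+(t+1)c$. Substituting $n=r+q+c$, we get
\[
\Delta_t=(t-1)r+tq,\qquad\Delta_{t+1}=tr+(t+1)q.
\]
Now~\eqref{eq:id} and~\eqref{eq:rq} give
$(1+t+t^2)\Delta_t\leq t^2\Delta_{t+1}\leq t^2b_{t+1}$, and so
$\Delta_t\leq b_t$.
\end{proof}

Propositions~\ref{prop:builder} and~\ref{prop:alg} together prove
Theorem~\ref{thm:opt}.

\section{Competitiveness of $\alpha$-\Alg}\label{sec:ratio}

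\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
By Theorem~\ref{thm:opt}, the algorithm and the game have the same ratio. Put
\[
w_t=\prod_{i=1}^{t-1}\frac{i^2}{1+i+i^2}
=\frac1t\prod_{i=1}^{t-1}\frac{i+i^2}{1+i+i^2}\leq\frac1t.
\]
Without the floors, \eqref{eq:rec} would give
$b_1=w_\alpha\alpha^2n/(1+\alpha)=p_\alpha n$. The floor in $b_t$ subtracts
less than $1$, and this error reaches $b_1$ multiplied by $w_t$. Therefore
\begin{equation}\label{eq:err}
0\leq\val_\alpha(n)-(1-p_\alpha)n<\sum_{t=1}^{\alpha}w_t\leq1+\ln\alpha,
\end{equation}
and for fixed $\alpha$ the ratio is $1-p_\alpha$.

To find the limit we use the classical products of Wallis and Euler,
\[
\prod_{i\geq1}\Bigl(1-\frac1{(2i+1)^2}\Bigr)=\frac\pi4,\qquad
\prod_{i\geq0}\Bigl(1+\frac{z^2}{(2i+1)^2}\Bigr)=\cosh\frac{\pi z}2.
\]
For $z=\sqrt3$ the factor with $i=0$ equals $4$, so
\[
\lim_{\alpha\to\infty}p_\alpha
=\prod_{i\geq1}\frac{(2i+1)^2-1}{(2i+1)^2+3}
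=\frac{\pi/4}{\cosh(\frac{\sqrt3}{2}\pi)/4}
=\frac{\pi}{\cosh(\frac{\sqrt3}{2}\pi)}.
\]

Finally, let $\alpha$ tend to infinity with $n$. For $\alpha\geq n$ we have
$\val_\alpha(n)=\val_n(n)$. Indeed, a larger $\alpha$ cannot hurt Scheduler,
and he cannot make use of it against the strategy of
Proposition~\ref{prop:builder} for the $n$-lazy game, which involves only $n$
servers. So we may apply~\eqref{eq:err} with $\min(\alpha,n)$ in place of
$\alpha$. The error is then at most $1+\ln n$, and $\val_\alpha(n)/n$ tends to
$1-\pi/\cosh(\frac{\sqrt3}{2}\pi)$.
\end{proof}

\section{Conclusion and remarks}

The recurrence~\eqref{eq:rec} gives the value of any particular game in
$\alpha$ steps. For instance, $\alpha=2$ and $n=18$ give $b_2=24$ and $b_1=8$,
so $\val_2(18)=10$. In this case our Builder passes through the states
$(r,q)=(12,6),(10,7),(8,8)$ and uses the batch sizes of the example in
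Figure~1 of~\cite{KM14}.

Kozik and Matecki asked for the competitive ratios of randomized lazy matching
and of lazy $b$-matching. We have not addressed these questions. For the
second one, the present proof suggests a more specific form.

\begin{problem}
Is the value of the lazy $b$-matching game also given by a recurrence of
bounded order?
\end{problem}

\end{document}
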